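# The modal FGH theorem with parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurahashi determined the modal forms that the sentence in the Friedman–Goldfarb–Harrington theorem can take. He asked for an extension in which some variables are parameters, standing for arbitrary prescribed sentences. We solve this problem by a decidable necessary and sufficient condition, for every consistent c.e. extension of PA. We also find the least iterated consistency assumption needed for each formula. The method decides which modal equations are solvable in arithmetic for all values of their parameters. More generally, it decides all ∀∃ sentences of the provability algebra of PA whose existential variables occur only in unnegated equations.

## 1. Introduction

Let $T$ be a consistent c.e. extension of PA in the language of arithmetic, with a standard primitive recursive proof predicate. We write $\Box\varphi$ for $\mathrm{Pr}_T(\ulcorner\varphi\urcorner)$ and $\bot$ for $0=1$. Thus $\neg\Box^n\bot$ is the iterated consistency statement $\mathrm{Con}^n_T$. The *height* $h$ of $T$ is the least $k$ with $T\vdash\Box^k\bot$, or $\infty$ if there is none. Every $\Sigma_1$-sound theory has height $\infty$.

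We consider modal formulas $A(p,q)$ with *unknowns* $p=(p_1,\dots,p_l)$ and *parameters* $q=(q_1,\dots,q_m)$. The letters $\varphi,\psi$ denote tuples of arithmetical sentences of lengths $l,m$. Put
$$\Phi(A)=\{C:\Box C\text{ is a subformula of }A\},\qquad c(A)=|\Phi(A)|.$$
Let $A_n$ be the formula $\Box^n\bot\to A$, and let $A_\infty$ be $A$.

For $n\ge1$, say that $A$ has **property $\mathrm{FGH}_n$** if for every $\psi$ and every $\Sigma_1$ sentence $\sigma$ there is $\varphi$ such that
$$\mathrm{PA}\vdash\ \Box A(\varphi,\psi)\leftrightarrow(\sigma\vee\Box^n\bot).$$
Equivalently, one may require $\mathrm{PA}\vdash\sigma\to\Box A(\varphi,\psi)$ and $\mathrm{PA}+\mathrm{Con}_T^n\vdash\Box A(\varphi,\psi)\to\sigma$, as in [7]. To recover the first form, apply the second to $\sigma\vee\Box^n\bot$.

### Previous results

The Friedman–Goldfarb–Harrington theorem (see [13]) says that the formula $p$ has $\mathrm{FGH}_1$. Joosten [6] extended it to other provability predicates. The best results I know on the form of the sentence are due to Kurahashi [7].

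* **No parameters.** Call $A(p)$ *nontrifling* if $\Box\Box A\to\Box A$ does not follow by modus ponens from the theorems of GL and the formulas $\neg\Box^k\bot$. Every nontrifling formula has $\mathrm{FGH}_{c(A)+1}$, and the converse holds if $h>c(A)$ [7, Theorem 3.14, Proposition 3.18].
* **No boxes.** A box-free $A(p,q)$ has $\mathrm{FGH}_1$ if and only if every substitution of truth constants for $q$ leaves it contingent [7, Theorem 2.6].

Problem 3.25 of [7] asks for an extension of the second result to modal formulas. The obvious guess, replacing "contingent" by "nontrifling", is false (Section 5).

The problem concerns ∀∃ sentences of the *provability algebra* of $T$, the Lindenbaum algebra with the operator $\Box$. For PA, the universal theory of this algebra is decidable by Solovay's theorems [11], and the full theory is undecidable by Shavrukov [10]. As far as I know, decidability of the ∀∃ theory is open; see [2]. Lindström and Shavrukov [8] decided the ∀∃ theory of a related structure, the lattice of $\Sigma_1$ sentences. Unification with parameters in GL (see [5]) is a different problem, because arithmetical solutions need not be given by modal terms.

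### The criterion

A finite set $\Phi$ of modal formulas is *closed* if $\Phi(C)\subseteq\Phi$ for all $C\in\Phi$. Each $\Phi(A)$ is closed. A *$\Phi$-formula* is a Boolean combination of the variables and the formulas $\Box C$ with $C\in\Phi$. Members of a closed $\Phi$ are $\Phi$-formulas.

For $S\subseteq\Phi$, $a\in\{0,1\}^l$ and $b\in\{0,1\}^m$, the triple $(S,a,b)$ evaluates every $\Phi$-formula: $p$ has values $a$, $q$ has values $b$, and $\Box C$ is true exactly when $C\in S$.

There are two players, P and Q.

* P *secures $X$ at $S$* if $\forall b\,\exists a\ (S,a,b)\models X$.
* Q *secures $X$ at $S$* if $\exists b\,\forall a\ (S,a,b)\models X$.

**Definition.** Fix a player. By recursion on $|\Phi\setminus S|$, the pair $(S,X)$ is *blocked* for that player if

1. the player does not secure $X$ at $S$, and
2. for each $D\in\Phi\setminus S$ there is $S'$ with $S\subsetneq S'\subseteq\Phi$ such that $\bigl(S',\,X\wedge(\bigwedge S\to D)\bigr)$ is blocked.

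The player *wins* $A$ if, with $\Phi=\Phi(A)$, no pair $(S,A)$ is blocked.

Informally, an opponent announces growing sets $S$ of formulas that have been proved. The player may object that some further $D$ must be provable too, at the price of adding $\bigwedge S\to D$ to the goal. The definition does not mention $T$. The two players play separate games, so both may win the same formula.

### New results

**Theorem A.** Let $n$ be finite with $1\le n\le h$. For every modal formula $A(p,q)$ the following are equivalent.

1. $A$ has $\mathrm{FGH}_n$.
2. The requirement of $\mathrm{FGH}_n$ holds for the two sentences $\sigma=(0=0)$ and $\sigma=(0=1)$.
3. P wins $A_h$ and Q does not win $A_n$.

Moreover, if P wins $A$ and Q does not, then $A$ has $\mathrm{FGH}_{c(A)+1}$, whatever $h$ is. Conversely, if $h=\infty$ and $A$ has $\mathrm{FGH}_n$ for some $n$, then P wins $A$ and Q does not.

This solves Kurahashi's problem. Allowing parameters costs nothing in the exponent $c(A)+1$, and condition 3 gives the least exponent for each formula.

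**Theorem B.** The following are equivalent.

1. For every $\psi$ there is $\varphi$ with $T\vdash A(\varphi,\psi)$.
2. For every $\psi$ there is $\varphi$ with $\mathrm{PA}\vdash A_h(\varphi,\psi)$.
3. P wins $A_h$.

In both theorems the sentences $\varphi_i$ are found effectively. Up to PA-equivalence they are Boolean combinations of the $\psi_j$ and of $\Sigma_1$ sentences. For $h=\infty$, the property in Theorem B and the property "$\mathrm{FGH}_n$ for some $n$" are both PSPACE-complete (Section 5).

**Theorem C.** Let $T$ be $\Sigma_1$-sound. Consider first-order sentences
$$\forall q\,\bigl(\theta(q)\to\exists p\,\rho(p,q)\bigr),$$
where $\theta$ is quantifier-free and $\rho$ is built from equations by conjunction and disjunction. Their truth in the provability algebra of $T$ is decidable and does not depend on $T$.

Theorem C does not decide the whole ∀∃ theory, since it excludes negated equations containing $p$.

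The proofs use witness comparison in the tradition of Rosser and Guaspari–Solovay [4]. Lemma 3 adapts Solovay's construction [11]; for a version of that construction based on a proof-search game, see [1]. The race between $\sigma$ and $\Box A$ in Section 4 comes from the FGH theorem and from [7].

We use the derivability conditions, provable $\Sigma_1$-completeness, the simultaneous diagonal lemma, and Löb's theorem with its formalization [3].

## 2. Runs and policies

Fix a closed $\Phi$. A *realization* is a pair $*=(\varphi,\psi)$, and $X^*$ denotes $X(\varphi,\psi)$. A *run* is a sequence, possibly empty, of distinct elements of $\Phi$. Write $[s]$ for the set of terms of $s$. Write $s\sqsubseteq t$ if $s$ is an initial segment of $t$, and $s\sqsubset t$ if it is a proper one.

Inside PA, define the *actual run* of the realization with code $z$. It lists those $C\in\Phi$ for which $C^*$ is $T$-provable, in the order of their least proofs. Ties are broken by a fixed ordering of $\Phi$.

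Let $L_s(z)$ say that the actual run is $s$, and let $E_s(z)$ say that it begins with $s$. The formula $E_s(z)$ is $\Sigma_1$: once proofs of the terms of $s$ are given, only smaller proofs need to be inspected. We omit $z$ when it is the numeral for a given realization.

PA proves the following, also with $z$ free.

* **(R1)** Exactly one $L_s$ holds, and $E_s\leftrightarrow\bigvee_{t\sqsupseteq s}L_t$.
* **(R2)** $L_s\to\Box C^*$ for $C\in[s]$, and $L_s\to\neg\Box C^*$ for $C\in\Phi\setminus[s]$.
* **(R3)** $E_s\to\Box E_s$.

Let $\mathrm{val}(a,b)$ be the conjunction of the $\varphi_i$ and $\psi_j$, negated as necessary, which says that $\varphi,\psi$ have truth values $a,b$. By (R2), for each $\Phi$-formula $X$:

* **(R4)** If $([s],a,b)\models X$, then $\mathrm{PA}\vdash L_s\wedge\mathrm{val}(a,b)\to X^*$.

A *P-move* is a set $\{(F(b),b):b\in\{0,1\}^m\}$, where $F:\{0,1\}^m\to\{0,1\}^l$. A *Q-move* is a set $\{0,1\}^l\times\{b\}$. A player secures $X$ at $S$ exactly when one of that player's moves makes $X$ true at $S$ for all its pairs $(a,b)$. If one player does not secure $X$ at $S$, then the other secures $\neg X$ at $S$.

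A *policy* $V$ for a player assigns to each run $s$ a move $V(s)$ of that player. The sentence
$$K_V:=\bigwedge_s\Bigl(L_s\to\bigvee_{(a,b)\in V(s)}\mathrm{val}(a,b)\Bigr)$$
says that the realization obeys $V$.

**Lemma 1.**

(a) Let $V,W$ be P-policies, possibly over different closed sets, and let $e(z)$ be an arithmetical formula. For every $\psi$ there is $\varphi$ such that, for the realization $(\varphi,\psi)$,
$$\mathrm{PA}\vdash(e\to K_V)\wedge(\neg e\to K_W).$$
In particular, taking $V=W$ gives $\mathrm{PA}\vdash K_V$.

(b) Let $V$ be a Q-policy, and let $f$ be a total computable map from $m$-tuples to $l$-tuples of sentences. There is $\psi$ such that $\mathrm{PA}\vdash K_V$ for the realization $(f(\psi),\psi)$.

*Proof.* (a) Let $F_i^V(z)$ be the disjunction of the formulas "$L_s(z)$ and $\psi$ has values $b$", over all $s$ and all $(a,b)\in V(s)$ with $a_i=1$. Define $F_i^W$ likewise. The diagonal lemma gives
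$$\mathrm{PA}\vdash\varphi_i\leftrightarrow\bigl((e\wedge F_i^V)\vee(\neg e\wedge F_i^W)\bigr)\qquad(i\le l),$$
with $z$ the code of $(\varphi,\psi)$. Provably, exactly one pair $(s,b)$ applies for each policy, and the policy determines $a$ from it. This gives the claim.

(b) Let $\Gamma(u,z)$ represent in PA the total computable function taking the code of $\psi$ to the code of $(f(\psi),\psi)$. Write $V(s)=\{0,1\}^l\times\{b(s)\}$. Choose $\psi$ with
$$\mathrm{PA}\vdash\psi_j\leftrightarrow\exists z\Bigl(\Gamma(\ulcorner\psi\urcorner,z)\wedge\bigvee_{b(s)_j=1}L_s(z)\Bigr)\qquad(j\le m).$$
PA proves that the unique $z$ with $\Gamma(\ulcorner\psi\urcorner,z)$ is the code of $(f(\psi),\psi)$. Now use (R1). ∎

## 3. The two main lemmas

Both lemmas apply to either player.

**Lemma 2.** If a player wins $X$, then that player has a policy $V$ such that, for every realization,
$$\mathrm{PA}\vdash K_V\wedge\Box K_V\to X^*.$$

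*Proof.* Let $\Phi=\Phi(X)$. By recursion on the length of $s$, we define $V(s)$ and a $\Phi$-formula $X_s$ so that
$$\text{no pair }(S,X_s)\text{ with }[s]\subseteq S\subseteq\Phi\text{ is blocked.}$$
For the empty run take $X$. Suppose $X_s$ is defined.

If the player secures $X_s$ at $[s]$, call $s$ *good*. Let $V(s)$ be a securing move, and put $X_t=X_s$ for each one-term extension $t$ of $s$.

Otherwise call $s$ *bad*, and choose $V(s)$ arbitrarily. Since $([s],X_s)$ is not blocked, clause 2 of the definition fails. So there is $D_s\in\Phi\setminus[s]$ such that no pair
$$\bigl(S',\,X_s\wedge(\textstyle\bigwedge[s]\to D_s)\bigr),\qquad S'\supsetneq[s],$$
is blocked. Put $X_t=X_s\wedge(\bigwedge[s]\to D_s)$ for each one-term extension $t$. In both cases the invariant is preserved.

Write $K=K_V$. By (R4),
$$\mathrm{PA}\vdash K\wedge L_t\to X_t^*\qquad\text{for good }t.\tag{1}$$
We claim that $\mathrm{PA}\vdash\Box K\to\neg L_s$ for every bad $s$. Argue by downward induction on the length of $s$, and write $D=D_s$.

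First reason in PA under the assumptions $K$, $\Box K$, $E_s$ and $\Box D^*$. The actual run $t$ extends $s$ and contains $D$, so it extends $s$ properly. By the induction hypothesis $t$ is good, so $X_t^*$ holds by (1). One conjunct of $X_t$ is $\bigwedge[s]\to D$. We have shown
$$\mathrm{PA}\vdash K\wedge\Box K\wedge E_s\wedge(\textstyle\bigwedge[s])^*\to(\Box D^*\to D^*).\tag{2}$$

Now reason in PA under $\Box K\wedge L_s$. By (R1)–(R3), each conjunct of the antecedent of (2) is provable. Hence $\Box(\Box D^*\to D^*)$, and so $\Box D^*$ by the formalized Löb theorem. This contradicts (R2), which proves the claim.

Thus $K\wedge\Box K$ provably implies that the actual run $t$ is good. By (1) it implies $X_t^*$, and hence $X^*$. ∎

**Lemma 3.** Suppose $(S_0,X)$ is blocked for one player, over $\Phi$. Then there are a policy $V$ for the other player and a set $R$ of runs with the following properties.

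(a) If $s\in R$, then $S_0\subseteq[s]$, and $([s],a,b)\models X\to\bigwedge S_0$ for all $(a,b)\in V(s)$.

(b) For every realization, with $H:=\Box K_V\wedge\Box X^*$,
$$\mathrm{PA}\vdash H\to\Bigl(\bigvee_{s\in R}L_s\Bigr)\wedge\Box^{|\Phi|+1}\bot.$$

(c) PA proves the implication in (b) with the code $z$ of the realization as a free variable. Here $H(z)$ says that the sentences $K_V$ and $X^*$ belonging to $z$ are $T$-provable.

*Proof.* Unfold the definition of "blocked" into a finite tree. Each node $w$ carries a blocked pair $(S_w,X_w)$, and the root carries $(S_0,X)$. For each $D\in\Phi\setminus S_w$, the node $w$ has a child $wD$ with
$$S_{wD}\supsetneq S_w,\qquad X_{wD}=X_w\wedge(\textstyle\bigwedge S_w\to D).$$
At each $w$ the other player has a move $M_w$ securing $\neg X_w$ at $S_w$.

Write $w\le v$ if $v$ is $w$ or a descendant of $w$. In that case $X_v$ is the conjunction of $X_w$ with some implications $\bigwedge S_u\to D$, where $S_u\supseteq S_w$. Therefore
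$$X_w\wedge\neg X_v\to\textstyle\bigwedge S_w\quad\text{is a tautology for }w\le v.\tag{3}$$

Each run $s$ determines a node $w(s)$ by the following walk from the root. At a node $w$, stop if $[s]\subseteq S_w$. Otherwise move to $wD$, where $D$ is the first term of $s$ outside $S_w$.

Then $[s]\subseteq S_{w(s)}$. If $s\sqsubseteq t$, the walk for $t$ begins with the walk for $s$, so $w(s)\le w(t)$. Every $D$ used in the walk for $s$ belongs to $[s]$, so
$$X\wedge\textstyle\bigwedge[s]\to X_{w(s)}\quad\text{is a tautology.}\tag{4}$$

Put $V(s)=M_{w(s)}$ and $R=\{s:[s]=S_{w(s)}\}$. Part (a) follows from (3), with $w$ the root and $v=w(s)$.

For (b), write $K=K_V$ and let $\chi$ be the sentence $H\to\bigvee_{s\in R}L_s$. For every run $s$,
$$\mathrm{PA}\vdash\ \chi\wedge H\wedge K\wedge E_s\wedge X_{w(s)}^*\ \to\ (\textstyle\bigwedge S_{w(s)})^*\wedge\bigvee_{t\sqsupset s}L_t.\tag{5}$$
Indeed, under the antecedent the actual run $t$ extends $s$ and lies in $R$. So $K$ and (R4) give $\neg X_{w(t)}^*$. Hence $t\ne s$, and (3) gives $(\bigwedge S_{w(s)})^*$.

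By $\Sigma_1$-completeness, (R1)–(R3) and (4), PA proves
$$H\wedge L_s\to\Box\bigl(H\wedge K\wedge E_s\wedge X^*_{w(s)}\bigr).$$
Together with (5), this yields
$$\mathrm{PA}\vdash\ \Box\chi\wedge H\wedge L_s\ \to\ \Box(\textstyle\bigwedge S_{w(s)})^*\wedge\Box\bigl(H\wedge\bigvee_{t\sqsupset s}L_t\bigr).\tag{6}$$

If $s\notin R$, then $S_{w(s)}$ has an element outside $[s]$. By (R2), the first conjunct on the right of (6) then contradicts $L_s$. Thus $\mathrm{PA}\vdash\Box\chi\to\chi$. By Löb's theorem $T\vdash\chi$. Hence $\mathrm{PA}\vdash\Box\chi$, and so $\mathrm{PA}\vdash\chi$.

We may now delete $\Box\chi$ from (6). Its second conjunct gives, by downward induction on the length of $s$,
$$\mathrm{PA}\vdash H\wedge L_s\to\Box^{|\Phi|-\operatorname{length}(s)+1}\bot.$$
For a run of maximal length, the disjunction over $t$ is empty, which starts the induction. This proves (b).

For (c), note that (5) has the same derivation for every realization. It follows propositionally from instances of (R1) and (R2), after evaluating the primitive recursive terms for Gödel numbers. So PA proves that, for every code $z$ of a realization, the instance of (5) for $z$ is $T$-provable.

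In the argument after (5), the sentences $\varphi,\psi$ occur only through their codes. That argument therefore goes through with $z$ free, using the derivability conditions with free variables. It gives $\mathrm{PA}\vdash\Box\forall z\,\chi(z)\to\forall z\,\chi(z)$. Apply Löb's theorem to the sentence $\forall z\,\chi(z)$, and finish as in (b). ∎

We will use one special case twice. Suppose $X=A_n$ with $1\le n<\infty$. Since $(S_0,A_n)$ is blocked, $A_n$ is false at some $(S_0,a,b)$, so $\Box^{n-1}\bot\in S_0$. Parts (a) and (b) and (R2) then give
$$\mathrm{PA}\vdash\Box K_V\wedge\Box A^*\to\Box^n\bot.\tag{7}$$

## 4. Proofs of Theorems B and A

### Proof of Theorem B

**3 ⇒ 2.** Take the P-policy $V$ that Lemma 2 gives for $A_h$. Given $\psi$, Lemma 1(a) provides $\varphi$ with $\mathrm{PA}\vdash K_V$. Then also $\mathrm{PA}\vdash\Box K_V$, so $\mathrm{PA}\vdash A_h^*$.

**2 ⇒ 1.** If $h$ is finite, then $T\vdash\Box^h\bot$. If $h=\infty$, then $A_h=A$.

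**1 ⇒ 3.** Searching through proofs gives a total computable $f$ with $T\vdash A(f(\psi),\psi)$ for all $\psi$. Suppose some $(S_0,A_h)$ is blocked for P, and take the Q-policy $V$ from Lemma 3. By Lemma 1(b), there is a realization $(f(\psi),\psi)$ with $\mathrm{PA}\vdash K_V$. Both $\Box K_V$ and $\Box A^*$ are then true.

If $h=\infty$, Lemma 3(b) and the soundness of PA give $T\vdash\Box^{c(A)}\bot$. If $h$ is finite, (7) gives $T\vdash\Box^{h-1}\bot$. Each conclusion contradicts the definition of $h$. ∎

### Proof of Theorem A

**Sufficiency.** We first show that $A$ has $\mathrm{FGH}_n$ whenever there are P-policies $V,W$ such that, for all realizations,
$$\mathrm{PA}\vdash\Box K_V\to\Box A^*,\qquad \mathrm{PA}\vdash\Box K_W\wedge\Box A^*\to\Box^n\bot.\tag{8}$$
This step does not use $n\le h$.

Given $\sigma$ and $\psi$, write $\tau:=\sigma\vee\Box^n\bot$ as $\exists x\,\delta(x)$ with $\delta$ primitive recursive. Consider the following $\Sigma_1$ conditions on the code of a realization:
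$$e:\quad\exists x\,\bigl(\delta(x)\wedge\text{no }y\le x\text{ is a }T\text{-proof of }A^*\bigr),$$
$$e':\quad\exists y\,\bigl(y\text{ is a }T\text{-proof of }A^*\wedge\forall x<y\ \neg\delta(x)\bigr).$$
They are provably incompatible. By Lemma 1(a), choose $\varphi$ so that PA proves $e\to K_V$ and $e'\to K_W$. By $\Sigma_1$-completeness, PA then proves $e\to\Box K_V$ and $e'\to\Box K_W$.

Reason in PA. If $\tau\wedge\neg\Box A^*$, then $e$ holds. So $\Box A^*$ holds by (8), a contradiction. If $\Box A^*\wedge\neg\tau$, then $e'$ holds. So $\Box^n\bot$ holds by (8), and hence $\tau$ does, again a contradiction. Thus $\mathrm{PA}\vdash\Box A^*\leftrightarrow\tau$.

It remains to find the policies. If P wins $A_h$ or $A$, take $V$ from Lemma 2. In either case $T\vdash K_V\wedge\Box K_V\to A^*$, which gives the first half of (8).

If Q does not win $A_n$, then (7) supplies $W$. If Q does not win $A$, then Lemma 3(b) supplies $W$ for $n=c(A)+1$. This proves 3 ⇒ 1 and the assertion about $\mathrm{FGH}_{c(A)+1}$.

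**Necessity.** The implication 1 ⇒ 2 is trivial, so assume 2. For $\sigma=(0=0)$ and each $\psi$, we get $\varphi$ with $\mathrm{PA}\vdash\Box A(\varphi,\psi)$, and hence $T\vdash A(\varphi,\psi)$. By Theorem B, P wins $A_h$.

For $\sigma=(0=1)$, searching through proofs gives a total computable $f$ with
$$\mathrm{PA}\vdash\Box A(f(\psi),\psi)\to\Box^n\bot\qquad\text{for all }\psi.$$
Suppose Q wins $A_n$ or $A$. Lemmas 2 and 1(b) give a realization $(f(\psi),\psi)$ with $\mathrm{PA}\vdash\Box^n\bot\to A^*$. So PA proves $\Box^{n+1}\bot\to\Box A^*$, and hence
$$\mathrm{PA}\vdash\Box^{n+1}\bot\to\Box^n\bot.$$
By Löb's theorem $T\vdash\Box^n\bot$, so $\Box^{n+1}\bot$ is true. By the soundness of PA, $\Box^n\bot$ is true. This means $T\vdash\Box^{n-1}\bot$, contrary to $n\le h$.

Thus Q wins neither $A_n$ nor $A$. This proves 2 ⇒ 3 and the last assertion of the theorem. ∎

## 5. Consequences and examples

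In this section $h=\infty$. Theorem B for $T=\mathrm{PA}$, together with Solovay's completeness theorem, gives:
$$\text{if }X\text{ contains no unknowns, then P wins }X\iff\mathrm{GL}\vdash X.\tag{9}$$

**Complexity.** The recursion defining "blocked" has depth at most $|\Phi|+1$. Each level stores a formula of polynomial length and cycles through $D,S',a,b$. So winning is decidable in polynomial space, for either player.

Provability in GL is PSPACE-hard (see [12]). By (9), so is the property in Theorem B. Also, $p\wedge B(q)$ has some $\mathrm{FGH}_n$ exactly when $\mathrm{GL}\vdash B$. One direction is the FGH theorem. For the other, take $\sigma=(0=0)$ and apply Theorem B and (9). Thus both problems are PSPACE-complete.

**The box-free case.** Here $\Phi=\varnothing$. The condition "P wins $A$ and Q does not" says that for each $b$, some $a$ makes $A$ true and some $a$ makes it false. This is the condition of [7, Theorem 2.6].

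**The exponent in Kurahashi's theorem.** If $X$ has no parameters, Q's game for $X$ is P's game with all variables regarded as parameters. By (9), Q wins $X$ exactly when $\mathrm{GL}\vdash X$. Hence, for nontrifling $A(p)$, the least $n$ such that $A$ has $\mathrm{FGH}_n$ is
$$\min\{n:\mathrm{GL}\nvdash\Box^n\bot\to A\}.$$
For $p_0\wedge\Box p_1\wedge\dots\wedge\Box p_k$ this is $1$, whereas [7, Theorem 3.14] gives $k+1$. For $p\vee\Box^k\bot$ it is $k+1=c(A)+1$, so the general bound is sharp.

**The obvious guess fails.** Let
$$A=(\Box p\wedge\neg\Box\neg p\to q)\wedge(\Box\neg p\wedge\neg\Box p\to\neg q).$$
For every $\psi$, the formula $A(\cdot,\psi)$ has a provable instance, because a Rosser sentence $\rho$ satisfies $\mathrm{PA}\vdash\Box\rho\leftrightarrow\Box\neg\rho$. It also has an unprovable instance, because $A(\top,\psi)$ and $A(\bot,\psi)$ together imply $\Box\bot$. Taking $T=\mathrm{PA}$ and using [7, Proposition 3.11], we see that $A(p,F)$ is nontrifling for every variable-free $F$.

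However, Q secures $A$ at every $S$, so Q wins $A$. By Theorem A, $A$ has $\mathrm{FGH}_n$ for no $n$.

**No reduction by substitution.** Problem 3.24 of [7] asks for a modal version of the lemma that every contingent formula has a substitution instance equivalent to a variable $r$. For nontrifling formulas, even a weak version fails.

Let $A(p)=(\Box p\vee\Box\neg p)\to\Box\bot$. It has a provable arithmetical instance by Rosser's theorem. But every modal substitution instance is false at the root of a two-point chain. So $A$ is nontrifling and has no GL-provable instance.

It follows that Solovay's logic $\mathbf S$ proves no formula $\Box r\to\Box A(B(r))$. Otherwise $\mathbf S\vdash\Box A(B(\top))$, and then $\mathrm{GL}\vdash A(B(\top))$ by [7, Fact 3.5].

**Several $\Sigma_1$ sentences at once.** Fix modal formulas $G_1,\dots,G_k$ and $n\ge1$. Consider the assertion that for all $\psi$ and all $\Sigma_1$ sentences $\sigma_1,\dots,\sigma_k$, a single $\varphi$ satisfies
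$$\mathrm{PA}\vdash\Box G_i(\varphi,\psi)\leftrightarrow(\sigma_i\vee\Box^n\bot)\qquad(i\le k).$$
By the FGH theorem, the sentences $\sigma\vee\Box^n\bot$ are, up to PA-equivalence, exactly the sentences $\Box\xi\vee\Box^n\bot$. By Theorem B, the assertion therefore holds exactly when P wins
$$\bigwedge_{i\le k}\bigl(\Box G_i\leftrightarrow(\Box r_i\vee\Box^n\bot)\bigr),$$
where the $r_i$ are new parameters. So the simultaneous problem is decidable as well.

## 6. Proof of Theorem C

Let $T$ be $\Sigma_1$-sound. Every equation can be written as $X=1$, which expresses provability of $X$. The conjunction of $X=1$ and $X'=1$ is equivalent to $X\wedge X'=1$. By $\Sigma_1$-soundness, their disjunction is equivalent to $\Box X\vee\Box X'=1$.

Put $\theta$ in disjunctive normal form, treat the disjuncts separately, and move negated equations to the conclusion. It then suffices to decide statements of the form
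$$\text{for every }\psi\text{ with }T\vdash B(\psi)\text{ there is }\varphi\text{ with }T\vdash A(\varphi,\psi).\tag{10}$$

Let $\Psi=\Phi(B)$. A *type* is a pair $(U,b)$ with $U\subseteq\Psi$ and $b\in\{0,1\}^m$. It evaluates each $\Psi$-formula in the variables $q$. It is described by a conjunction containing each $q_j$ and each $\Box C$ with $C\in\Psi$, negated as necessary.

For a set $Y$ of types, let $B_Y$ be the disjunction of their descriptions. Let $U_Y$ be the set of $C\in\Psi$ true throughout $Y$. Call $Y$ *admissible* if the following hold.

* **(Y1)** $B$ is true throughout $Y$.
* **(Y2)** If $(U,b)\in Y$ and $D\in\Psi\setminus U$, then $\bigwedge U\wedge\neg D$ is true at some $(U',b')\in Y$ with $U'\supsetneq U$.
* **(Y3)** $(U_Y,b_0)\in Y$ for some $b_0$.

Condition (Y3) plays the role of the strong disjunction property in [9]. For a formula $G$, put $G^Y:=(B_Y\wedge\Box B_Y)\to G$. The next claim gives a decision procedure independent of $T$, and so proves the theorem.

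**Claim.** Statement (10) holds if and only if P wins $A^Y$ for every admissible $Y$.

*Proof of "if".* Suppose $T\vdash B(\psi)$. Let $Y$ consist of the types whose descriptions, realized by $\psi$, are consistent with $T$. A $\Psi$-formula in $q$ is provable under $\psi$ exactly when it is true throughout $Y$. This gives $T\vdash B_Y(\psi)$ and (Y1), and it shows that $U_Y=\{C\in\Psi:T\vdash C(\psi)\}$.

Suppose (Y2) fails for $(U,b)$ and $D$. Then, under $\psi$, the theory $T$ proves
$$\bigwedge_{C\in U}(C\wedge\Box C)\to(\Box D\to D).$$
By the formalized Löb theorem it proves $\bigwedge_{C\in U}\Box C\to\Box D$. This contradicts $(U,b)\in Y$.

Finally, $T$ proves $\Box C(\psi)$ for $C\in U_Y$. By $\Sigma_1$-soundness it does not prove $\bigvee_{D\in\Psi\setminus U_Y}\Box D(\psi)$. This gives (Y3).

So $Y$ is admissible. Theorem B gives $\varphi$ with $T\vdash A^Y(\varphi,\psi)$, and hence $T\vdash A(\varphi,\psi)$.

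*Proof of "only if".* Let $Y$ be admissible, and suppose that P does not win $A^Y$. We construct a counterexample $\psi$ to (10). Put
$$\mathcal G=\{A\}\cup(\Psi\setminus U_Y).$$

*Step 1: P does not win $G^Y$ for any $G\in\mathcal G$.* Only the case $G=D\in\Psi\setminus U_Y$ needs proof. Order $Y$ by
$$(U,b)<(U',b')\iff U\subsetneq U'\text{ and }\textstyle\bigwedge U\text{ is true at }(U',b').$$
This relation is transitive and irreflexive. Give $q$ the values $b$ at $(U,b)$. By (Y2) and induction on formulas, Kripke forcing agrees with evaluation by types on all $\Psi$-formulas in $q$. So $B_Y$ is forced everywhere, while $D$ fails somewhere. Hence $\mathrm{GL}\nvdash D^Y$, and (9) applies.

*Step 2: the policies.* For each $G\in\mathcal G$, choose a pair $(S_0,G^Y)$ blocked for P over $\Phi(G^Y)$. Note that $\Psi\subseteq\Phi(G^Y)$. Lemma 3 gives a Q-policy $V_G$ and a set of runs $R_G$. Write $V_G(s)=\{0,1\}^l\times\{b_G(s)\}$.

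Since $G^Y$ is false at some $(S_0,a,b)$, we have $B_Y\in S_0$. Thus $\bigwedge S_0$ implies $B_Y$, and so does $\neg G^Y$. By Lemma 3(a),
$$B_Y\text{ is true at the type }([s]\cap\Psi,\ b_G(s))\quad\text{for all }s\in R_G.\tag{11}$$

*Step 3: the parameters.* A *hit* for $\psi$ is a coded triple $(G,\varphi,y)$ such that $G\in\mathcal G$ and $y$ is a $T$-proof of $G(\varphi,\psi)$. By the diagonal lemma, choose $\psi$ so that PA proves both of the following.

* If there is no hit, then $\psi$ has truth values $b_0$.
* If $(G,\varphi,y)$ is the least hit and $s$ is the actual run of $(\varphi,\psi)$ over $\Phi(G^Y)$, then $\psi$ has truth values $b_G(s)$.

This is possible because the cases are provably exclusive and exhaustive, and their hypotheses mention $\varphi$ and $\psi$ only through codes.

*Step 4: verification.* Reason in PA. First suppose there is a hit. Let $(G,\varphi,y)$ be the least one, and let $z$ code $(\varphi,\psi)$. Being the least hit is a primitive recursive property, so $T$ proves that this triple is the least hit. By the choice of $\psi$, $T$ therefore proves the sentence $K_{V_G}$ belonging to $z$. It also proves $G(\varphi,\psi)$, and hence $G^Y(\varphi,\psi)$.

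By Lemma 3(c), the actual run $s$ of $z$ lies in $R_G$, and $\Box^N\bot$ holds for the fixed number $N=1+\max_{G\in\mathcal G}c(G^Y)$. Members of $\Psi$ contain no unknowns. So by (R2), the type of $\psi$ is $([s]\cap\Psi,b_G(s))$. By (11), $B_Y(\psi)$ holds. We have shown
$$\mathrm{PA}\vdash\ \text{“there is a hit”}\to B_Y(\psi)\wedge\Box^N\bot.\tag{12}$$

Still in PA, suppose instead that there is no hit and that $\Box B_Y(\psi)$ holds. For $C\in U_Y$ we have $\Box C(\psi)$, since $B_Y\to C$ is a tautology. For $D\in\Psi\setminus U_Y$ we have $\neg\Box D(\psi)$, since there is no hit. So $\psi$ has type $(U_Y,b_0)$, and $B_Y(\psi)$ holds by (Y3).

The two cases give $\mathrm{PA}\vdash\Box B_Y(\psi)\to B_Y(\psi)$. By Löb's theorem $T\vdash B_Y(\psi)$, and by (Y1), $T\vdash B(\psi)$.

On the other hand, $\Box^N\bot$ is false, so by (12) there is no hit. In particular, no $\varphi$ satisfies $T\vdash A(\varphi,\psi)$. Thus (10) fails. ∎
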